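\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{A short proof that finite quotients detect the $A$-polynomial of a cusped hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Cheetham-West and Yao that a regular isomorphism between the profinite completions of one-cusped hyperbolic $3$-manifold groups preserves the $A$-polynomial, and hence the strongly detected boundary slopes. The proof does not use regularity.
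\end{abstract}
\maketitle

\section{Introduction}
In this note, hyperbolic $3$-manifolds are orientable, have finite volume, and are identified with their compact cores. The $A$-polynomial \cite{CCGLS} of a one-cusped manifold $M$ records the eigenvalues that a basis of $\pi_1(\partial M)$ can have under representations $\pi_1(M)\to SL(2,\C)$. Cheetham-West and Yao \cite[Theorem 1.1]{CWY} showed that it is preserved by regular isomorphisms of profinite completions. We prove their theorem in the following form.

\begin{theorem}\label{main}
Let $\Phi:\widehat{\pi_1(M)}\to\widehat{\pi_1(N)}$ be an isomorphism, where $M$ and $N$ are one-cusped hyperbolic $3$-manifolds. After composition with an inner automorphism, $\Phi$ restricts to an isomorphism $\psi:\pi_1(\partial M)\to\pi_1(\partial N)$. The $A$-polynomial of $M$ in any basis $(m,l)$ equals the $A$-polynomial of $N$ in the basis $(\psi(m),\psi(l))$.
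\end{theorem}

The theorem of \cite{CWY} is the case where $\Phi$ is \emph{regular} in the sense of Boileau and Friedl \cite{BF}, meaning that its abelianization comes from an isomorphism $H_1(M;\Z)\to H_1(N;\Z)$.

\medbreak
By work of Wilton and Zalesskii \cite{WZ17,WZ19}, $\Phi$ acts on the cusp by a matrix $B\in GL(2,\Zh)$. It remains to show that $B$ is integral and to compare complex representations. For the first step, \cite{CWY} quotes Xu's theorem \cite{Xu24a,Xu24b}, which builds on Liu's work \cite{Liu}, that $B$ is a scalar multiple of an integral matrix. Regularity then determines the scalar. For the second step, \cite{CWY} uses the characteristic $p$ $A$-polynomials of Garden and Tillmann \cite{GT} and a theorem on reduced fibres of morphisms of schemes.

\begin{remark}
The statement of Theorem \ref{main} is not new. Xu \cite{Xu25} removed the regularity hypothesis by means of relative profinite cohomology and Dehn filling, and also compared $SL(n,\C)$-characters. Hanany \cite{Han} gave a number-theoretic proof of regularity, again starting from Liu's theorem. Xu \cite{Xu26} has since proved the much deeper result that lattices in $PSL(2,\C)$ are profinitely rigid among themselves; see also \cite{Hou}.
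\end{remark}

We keep the Wilton--Zalesskii theorem as our starting point. The only other facts about $3$-manifolds that we need are three classical ones: cusp subgroups inherit their full profinite topology, the eigenvalue variety is at most a curve, and the complete structure deforms as described by Thurston. None of the results of Liu, Xu, Hanany or Garden--Tillmann enters the proof.

The idea is to view $\C$ as an ultraproduct of the fields $\bar\F_p$. Every complex representation then extends to the profinite completion, which settles the second step at once. It also makes $B$ an automorphism of the abstract group $(\C^\times)^2$ that carries one eigenvalue curve into the other, tangent directions included. The tangency condition makes $B$ algebraic along the curve. A general point of $(\C^\times)^2$ is a product of two points of the curve, so $B$ is algebraic everywhere, and linear independence of characters shows that it is integral.

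\medbreak
As in \cite[Theorem 1.2]{CWY}, there is a consequence for slopes.

\begin{theorem}\label{slopes}
In the setting of Theorem \ref{main}, $\psi$ maps the strongly detected boundary slopes of $M$ bijectively to those of $N$.
\end{theorem}

\subsection{Organization}
Section 2 states the results we quote. Section 3 extends representations to profinite completions, and Section 4 proves Theorems \ref{main} and \ref{slopes}. Section 5, which is not needed for these, adapts the argument to several cusps.

\subsection{Acknowledgements}
The observation that representations over $\bar\F_p$ have finite image, and so pass through $\Phi$, is the basis of \cite{CWY}; a $p$-adic counterpart appears in \cite{BMRS}. The use of ultraproducts to pass from characteristic $p$ to $\C$ is standard and goes back to Ax \cite{Ax}. The contribution of this note is Proposition \ref{rigid} and its use here. That proposition resembles results of Bogomolov--Korotiaev--Tschinkel \cite{BKT}, Zilber \cite{Zil} and Castle--Dan-Cohen--Hasson \cite{CDH} on abstract group isomorphisms that preserve a curve, but it is much easier because tangent directions are available. Differentiating an equation to obtain a second one is a familiar device in diophantine geometry over function fields; compare \cite{AV}.

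\section{Preliminaries}

\subsection{Eigenvalues and the $A$-polynomial}
Let $M$ be a one-cusped hyperbolic $3$-manifold, and let $(m,l)$ be a basis of $\pi_1(\partial M)$. Put $\T=(\C^\times)^2$, and let $\Lambda$ denote either $\C$ or $\C[[t]]$.

Let $R_U(M,\Lambda)$ be the set of representations $\rho:\pi_1(M)\to SL(2,\Lambda)$ for which $\rho(m)$ and $\rho(l)$ are upper triangular. Write $x(\rho)$ and $y(\rho)$ for their upper left entries, and set
\[
E(M,\Lambda)=\{(x(\rho),y(\rho)):\rho\in R_U(M,\Lambda)\}\subset(\Lambda^\times)^2 .
\]
The \textbf{$A$-polynomial} is the square-free polynomial defining the one-dimensional part of the Zariski closure of $E(M,\C)$ in $\T$. It is determined by the set $E(M,\C)$, up to the usual scalar and monomial factors.

\begin{lemma}\label{classical}
\leavevmode
\begin{enumerate}
\item Some nonzero $f\in\C[X,Y]$ vanishes on $E(M,\C[[t]])$.
\item There is a smooth irreducible locally closed curve $S\subset R_U(M,\C)$ on which $x^iy^j$ is nonconstant for every $(i,j)\in\Z^2\setminus\{0\}$.
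\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closure of $E(M,\C)$ has dimension at most one (\cite{CCGLS}, \cite[Lemma 2.1]{DG}; a proof is recalled in Section 5). Choose $f\ne0$ vanishing on it. By the Nullstellensatz, a power of $f(x,y)$ lies in the ideal generated by the equations defining $R_U$. Since $\C[[t]]$ is reduced, $f$ vanishes on $E(M,\C[[t]])$.

(2) By Thurston's deformation theorem, in the form \cite[Proposition 1.1.1]{CGLS}, the character variety contains an irreducible curve $X_0$ on which the trace of each nontrivial element of $\pi_1(\partial M)$ is nonconstant. As $R_U(M,\C)$ maps onto the character variety, it contains a smooth irreducible locally closed curve $S$ dominating $X_0$. The trace of $m^il^j$ on $S$ is $x^iy^j+x^{-i}y^{-j}$.
\end{proof}

\subsection{Cusps in the profinite completion}
Isomorphisms of profinite completions are taken to be continuous, which is automatic by \cite{NS}. Abelian subgroups of a cusped hyperbolic $3$-manifold group are separable \cite{Ham}. The closure of a cusp subgroup with basis $(m,l)$ is therefore a free $\Zh$-module with the same basis.

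\begin{lemma}[{\cite[Theorem 9.3]{WZ17}, \cite[Proposition 3.1]{WZ19}}]\label{WZ}
Let $M$ be a cusped hyperbolic $3$-manifold. A closed abelian subgroup of $\widehat{\pi_1(M)}$ that is not procyclic is conjugate into the closure of the fundamental group of exactly one cusp.
\end{lemma}

Let $\Phi$ be as in Theorem \ref{main}, and apply the lemma to the images of the closed cusp subgroups under $\Phi$ and $\Phi^{-1}$. A closed subgroup is never properly contained in one of its conjugates, as one sees in finite quotients. Hence, after composition with an inner automorphism, $\Phi$ maps $\overline{\pi_1(\partial M)}$ onto $\overline{\pi_1(\partial N)}$. We keep this normalization in Sections 3 and 4. For bases $(m,l)$ of $\pi_1(\partial M)$ and $(m',l')$ of $\pi_1(\partial N)$, we then have
\begin{equation}\label{B}
\Phi(m)=m'^{\,a}l'^{\,b},\qquad \Phi(l)=m'^{\,c}l'^{\,d},\qquad
B=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL(2,\Zh).
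\end{equation}

\section{Detecting complex representations}
Fix a nonprincipal ultrafilter on the set of primes. ``Almost all $p$'' will refer to this ultrafilter, and $[u_p]$ will denote the class of a sequence $(u_p)$. The ultraproduct of the fields $\bar\F_p$ is algebraically closed, has characteristic zero and has the cardinality of the continuum. We may therefore identify it with $\C$. This identifies $\C[t]/(t^n)$ with the ultraproduct of the rings $\bar\F_p[t]/(t^n)$, each of which is a union of finite rings.

\medbreak
\emph{Extending representations.} Let $\Gamma$ be finitely presented, and let $\rho:\Gamma\to SL(2,\C[t]/(t^n))$ be a representation. Choose sequences representing the images of the generators. For almost all $p$ they satisfy the finitely many relations, and so define a representation $\rho_p:\Gamma\to SL(2,\bar\F_p[t]/(t^n))$. Its image is finite, so it has a unique continuous extension $\hat\rho_p$ to $\widehat\Gamma$. Then
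\[
\hat\rho(g)=[\hat\rho_p(g)]\qquad(g\in\widehat\Gamma)
\]
is a homomorphism of abstract groups extending $\rho$.

\medbreak
\emph{Profinite powers.} Let $u=[u_p]$ be a unit of $\C[t]/(t^n)$, and let $\lambda\in\Zh$. Almost all $u_p$ are units, necessarily of finite order, so we can put $u^\lambda=[u_p^\lambda]$.

\medbreak
Any two choices of representatives agree for almost all $p$. Both constructions are thus independent of choices, and hence compatible with truncation. Passing to the inverse limit over $n$, we obtain them over $\C[[t]]$ as well as over $\C$. In particular, $\Lambda^\times$ is a $\Zh$-module, and a matrix $B$ as in \eqref{B} defines an automorphism of the group $(\Lambda^\times)^2$:
\[
B\cdot(u,v)=(u^av^b,\,u^cv^d).
\]
No continuity in the topology of $\C$ is claimed or used.

Let $\lambda\mapsto\bar\lambda=[\lambda\bmod p]$ be the natural ring homomorphism $\Zh\to\C$. For $u\in\C[[t]]^\times$, write $\delta u=u'(0)/u(0)$.

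\begin{lemma}\label{powers}
Let $\lambda\in\Zh$.
\begin{enumerate}
\item If $u^\lambda=1$ for all $u\in\C^\times$, then $\lambda=0$.
\item If $u\in\C[[t]]^\times$, then $u^\lambda(0)=u(0)^\lambda$ and $\delta(u^\lambda)=\bar\lambda\,\delta u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u$ has finite order $k$, then $u^\lambda=u^{\lambda\bmod k}$. So $\lambda\equiv0\pmod k$ for every $k$.

(2) It suffices to check this for each unit $u_p$ of $\bar\F_p[t]/(t^2)$. There we may replace $\lambda$ by an integer congruent to it modulo $p$ times the order of $u_p$, and for integers both formulas are clear.
\end{proof}

\begin{lemma}\label{transfer}
With $B$ as in \eqref{B}, we have $B\cdot E(N,\Lambda)\subset E(M,\Lambda)$.
\end{lemma}
\begin{proof}
Let $\rho\in R_U(N,\Lambda)$ have eigenvalue pair $(u,v)$. Then $\hat\rho(m'^{\,a}l'^{\,b})$ is upper triangular with upper left entry $u^av^b$. Indeed, it suffices to check this modulo each $t^n$ for almost all of the finite representations $\rho_p$, where $a$ and $b$ may be replaced by integers. The same holds for $(c,d)$. So the restriction of $\hat\rho\circ\Phi$ to $\pi_1(M)$ lies in $R_U(M,\Lambda)$ and has eigenvalue pair $B\cdot(u,v)$.
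\end{proof}

A reader who takes the integrality of $B$ from the literature, as \cite{CWY} does, needs only Lemma \ref{transfer} with $\Lambda=\C$. We now deduce integrality from the case $\Lambda=\C[[t]]$.

\section{Detecting the cusp lattice and the $A$-polynomial}

\begin{proposition}\label{rigid}
Let $S$ be a smooth irreducible complex algebraic curve, and let $z=(x,y):S\to\T$ be a morphism such that $x^iy^j$ is nonconstant for every $(i,j)\in\Z^2\setminus\{0\}$. For $s\in S$, let $z_s=(x_s,y_s)\in(\C[[t]]^\times)^2$ be the Taylor expansion of $z$ in a local coordinate at $s$. Suppose that $B\in GL(2,\Zh)$ and $0\neq f\in\C[X,Y]$ satisfy
\[
f(B\cdot z_s)=0\quad\text{for all }s\in S.
\]
Then $B\in GL(2,\Z)$.
\end{proposition}
\begin{proof}
We may assume that $f$ is square-free and, after deleting finitely many points of $S$, that $dx$ has no zeros. Consider the logarithmic slope
\[
r=\frac{dy/y}{dx/x}:S\to\C .
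\]
It is nonconstant. Otherwise, take a zero of $x$ on the smooth projective model of $S$, and let $i>0$ and $j$ be the orders of $x$ and $y$ there. Comparing residues gives $r=j/i$, so $y^ix^{-j}$ is constant, contrary to hypothesis.

\medbreak
\emph{Step 1: the pairs $(s,B\cdot z(s))$ lie on an algebraic curve.}
The image $\bar B$ of $B$ under $\Zh\to\C$ is invertible. By Lemma \ref{powers}(2), the pair of series $B\cdot z_s$ has constant term $w=B\cdot z(s)$, and applying $\delta$ to it gives the vector $(\delta x_s)\,\bar B\binom{1}{r(s)}$, where $\delta x_s\ne0$. The constant and linear terms of the identity $f(B\cdot z_s)=0$ therefore give
\begin{equation}\label{two}
f(w)=0,\qquad \bigl(w_1f_X(w),\ w_2f_Y(w)\bigr)\,\bar B\binom{1}{r(s)}=0 .
\end{equation}
Let $Z$ be the algebraic set of all $(s,w)\in S\times\T$ satisfying \eqref{two}. If $w$ is a smooth point of the curve $f=0$, the second equation has the form $\alpha+\beta r(s)=0$ with $(\alpha,\beta)\ne(0,0)$, so it has finitely many solutions $s$. The curve $f=0$ has finitely many singular points, and the fibre of $Z$ over each is a copy of $S$. Hence $\dim Z\le1$.

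\medbreak
\emph{Step 2: each coordinate of $B$ satisfies a polynomial equation on $\T$.}
Let $(a,b)$ be the first row of $B$, and let $\chi:\T\to\C^\times$ be the homomorphism $\chi(X,Y)=X^aY^b$. The image of the morphism
\[
Z\times Z\to\T\times\C^\times,\qquad
\bigl((s,w),(s',w')\bigr)\mapsto\bigl(z(s)z(s'),\,w_1w_1'\bigr)
\]
has dimension at most two, so a nonzero polynomial $F(X,Y,W)$ vanishes on it. Since $\chi$ is a homomorphism, Step 1 shows that $F(q,\chi(q))=0$ whenever $q=z(s)z(s')$.

The map $S\times S\to\T$ given by $(s,s')\mapsto z(s)z(s')$ has invertible differential wherever $r(s)\ne r(s')$. It is therefore dominant. By Chevalley's theorem, its image contains the set $\{h\neq0\}$ for some nonzero polynomial $h(X,Y)$. Thus
\begin{equation}\label{relation}
h(q)\,F(q,\chi(q))=0\quad\text{for every }q\in\T .
\end{equation}

\medbreak
\emph{Step 3: integrality.}
Expanding the nonzero polynomial $hF$ turns \eqref{relation} into a linear relation among the characters $X^iY^j\chi^k$ of the abstract group $\T$. Distinct characters are linearly independent, so two different triples $(i,j,k)$ give the same character. Taking their quotient, we get $\chi^k=X^iY^j$ for some nonzero $(i,j,k)\in\Z^3$.

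By Lemma \ref{powers}(1), $ka=i$ and $kb=j$ in $\Zh$. Hence $k\ne0$, and reduction modulo $k$ shows that $k$ divides $i$ and $j$. Since $\Zh$ is torsion-free, $a=i/k$ and $b=j/k$ are integers. The same argument applies to the second row. Finally, $\det B\in\Z\cap\Zh^\times=\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be as in \eqref{B}. Take $f$ from Lemma \ref{classical}(1) for $M$, and take $S$ from Lemma \ref{classical}(2) for $N$. Expanding the matrix entries in Taylor series at a point $s\in S$ gives an element of $R_U(N,\C[[t]])$ with eigenvalue pair $z_s$. Lemma \ref{transfer} gives $f(B\cdot z_s)=0$, so $B\in GL(2,\Z)$ by Proposition \ref{rigid}. That is, $\Phi$ restricts to an isomorphism $\psi:\pi_1(\partial M)\to\pi_1(\partial N)$.

Now choose $(m',l')=(\psi(m),\psi(l))$, so that $B$ is the identity. Lemma \ref{transfer}, applied to $\Phi$ and to $\Phi^{-1}$, gives $E(M,\C)=E(N,\C)$. The $A$-polynomials are therefore equal.
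\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
The strongly detected boundary slopes are the slopes of the sides of the Newton polygon of the $A$-polynomial \cite{CCGLS,Til}. By Theorem \ref{main}, the two polygons agree in bases matched by $\psi$.
\end{proof}

\begin{remark}
Xu's correspondence of slopes \cite{Xu24b} is defined by writing the restriction of $\Phi$ to the cusp as a scalar times an integral isomorphism, so it is the correspondence induced by $\psi$. In \cite[Theorem 1.2]{CWY}, the second manifold is not assumed hyperbolic. This makes no difference: by the work of Wilton and Zalesskii, a compact orientable $3$-manifold without boundary spheres whose group has the same profinite completion as $\pi_1(M)$ is hyperbolic with the same number of cusps (see \cite[Section 2]{Xu24b}).
\end{remark}

\section{Manifolds with several cusps}
Suppose that $M$ has $n$ cusps, with peripheral bases $(m_i,l_i)$. Let $R_U(M,\Lambda)$ now consist of the tuples $(\rho,g_1,\dots,g_n)$, where $\rho:\pi_1(M)\to SL(2,\Lambda)$ is a representation, $g_i\in SL(2,\Lambda)$, and the matrices $g_i^{-1}\rho(m_i)g_i$ and $g_i^{-1}\rho(l_i)g_i$ are upper triangular. Their upper left entries $x_i,y_i$ define a set $E(M,\Lambda)\subset(\Lambda^\times)^{2n}$.

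The closure of $E(M,\C)$ is Tillmann's eigenvalue variety, whose logarithmic limit set determines the strongly detected boundary curves \cite{Til}. The following theorem thus recovers the multi-cusped result of \cite[Section 5]{CWY}. It also recovers the peripheral regularity theorem of \cite{Xu25}.

\begin{theorem}
Let $\Phi:\widehat{\pi_1(M)}\to\widehat{\pi_1(N)}$ be an isomorphism, where $M$ and $N$ are cusped hyperbolic $3$-manifolds. The cusps can be matched so that, for each $i$, a conjugate of $\Phi$ restricts to an isomorphism $\psi_i:\pi_1(\partial_iM)\to\pi_1(\partial_iN)$. In bases matched by the $\psi_i$, we have $E(M,\C)=E(N,\C)$.
\end{theorem}
\begin{proof}
As in Section 2, Lemma \ref{WZ} matches the cusps and gives elements $\gamma_i\in\widehat{\pi_1(N)}$ such that $\gamma_i^{-1}\Phi(\cdot)\gamma_i$ acts on the $i$th cusp by a matrix $B_i\in GL(2,\Zh)$. Send $(\rho,(g_i))$ to $(\hat\rho\circ\Phi,(\hat\rho(\gamma_i)g_i))$. The proof of Lemma \ref{transfer} then shows that $(B_1,\dots,B_n)$ maps $E(N,\Lambda)$ into $E(M,\Lambda)$. It remains to prove that each $B_i$ is integral, and we take $i=1$.

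Let $R_1\subset R_U$ be defined by $x_i^2=y_i^2=1$ for $i\ge2$, and let $E_1$ be its image under $(x_1,y_1)$. Each $B_i$ preserves $\{\pm1\}^2$, so $B_1\cdot E_1(N,\Lambda)\subset E_1(M,\Lambda)$. Proposition \ref{rigid} applies as before once we verify both parts of Lemma \ref{classical} for $R_1$ and $E_1$.

For (1), it suffices to show that $E_1(M,\C)$ is not Zariski dense in $\T$, which follows from the standard duality argument. If it were dense, $R_1(M,\C)$ would contain a holomorphic two-parameter family with $dx_1\wedge dy_1\ne0$. The two partial derivatives of $\rho$ at a point of the family give classes $\alpha,\beta\in H^1(M;\operatorname{Ad}\rho)$. The class $\tr(\alpha\smile\beta)\in H^2(M;\C)$ vanishes on the null-homologous cycle $\partial M$. On the $i$th torus, we may represent $\alpha$ and $\beta$ by the upper triangular cocycles obtained by differentiating $g_i^{-1}\rho g_i$. The trace pairing sees only their diagonal entries, so this torus contributes
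\[
\pm2\bigl(\alpha_{11}(m_i)\beta_{11}(l_i)-\alpha_{11}(l_i)\beta_{11}(m_i)\bigr).
\]
This is $\pm2$ times the Jacobian of $(\log x_i,\log y_i)$. It is nonzero for $i=1$ and zero for $i\geq2$, a contradiction.

For (2), Thurston's deformation theorem, in the form given in \cite[Section 4]{NZ}, lets us deform the first cusp while keeping the others complete. This gives a holomorphic arc $u\mapsto(\pm e^u,\pm e^{v(u)})$ in $E_1(N,\C)$, where $v'(0)$ is the cusp shape and so is not real. No nontrivial monomial is constant on this arc. By (1) applied to $N$, its Zariski closure is an irreducible curve $C$. The image of $R_1(N,\C)$ contains infinitely many points of $C$, so some smooth irreducible locally closed curve $S\subset R_1(N,\C)$ dominates $C$. This is the required curve.
\end{proof}

\end{document}
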